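\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}

\title{Constructive exceptional bundles on $\PP^n$ and their cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the constructive exceptional bundles on $\PP^n$, for every $n\geq 2$, by an order-preserving bijection with the $n$-adic rationals. This extends theorems of Dr\'ezet and Le Potier on $\PP^2$ and of Gould on $\PP^3$. We find the sharp range in which each Ext group between two such bundles can be nonzero, and show that it is almost always nonzero there. On $\PP^3$ we compute the dimensions of all these groups. In particular, Gould's weak Brill--Noether conjecture is false.
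\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we classify the constructive exceptional bundles on projective spaces of all dimensions, in a form that also controls the Ext groups between them. We obtain a sharp vanishing theorem for these groups on $\PP^n$, and on $\PP^3$ we compute all of their dimensions.

A bundle is exceptional if it is simple and has no higher self-extensions. It is constructive if it can be reached from the line bundles by mutations. Dr\'ezet and Le Potier \cite{DLP} parametrized the exceptional bundles on $\PP^2$ by the dyadic rationals. Dr\'ezet \cite{Dr} showed that they are all constructive, and that at most one Ext group between two of them is nonzero.

On $\PP^3$, every member of a full exceptional collection is a shift of a constructive bundle, by work of Nogin \cite{Nog}, Polishchuk \cite{Pol}, and Nordskova--Van den Bergh \cite{NV}. Gould \cite{Gou} parametrized the Chern characters of these bundles by the $3$-adic rationals. He deduced that the bundles of nonnegative slope are globally generated, as on $\PP^2$ \cite{CHK}. He also conjectured that each constructive exceptional bundle on $\PP^3$ has at most one nonzero cohomology group. The cohomology of some special families is computed in \cite{CHS}, and Liu \cite{Liu} solved the analogous problem for spherical bundles on K3 surfaces by wall-crossing.

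\subsection{Exceptional bundles on $\PP^n$}
Let $n\geq 2$. Our first result is the classification. It labels each bundle by a number whose digits in base $n$ prescribe the mutations that build it.

\begin{theorem}[= Theorem \ref{class}]\label{introA}
There is an explicit inductively defined bijection
\[
\Z[1/n]\longrightarrow
\left\{\begin{array}{c}\text{isomorphism classes of constructive}\\ \text{exceptional bundles on }\PP^n\end{array}\right\},
\qquad x\longmapsto E_x,
\]
with $E_0=\OO$ and $E_{x+1}=E_x(1)$. We have $\Hom(E_x,E_y)\neq0$ if and only if $x\leq y$, and in that case $E_x\otimes\Hom(E_x,E_y)\to E_y$ is surjective. For $n\leq 3$, the slope $\mu(E_x)$ is strictly increasing in $x$.
\end{theorem}

For $n=3$ this recovers a $3$-adic parametrization of the Chern characters, and the case $x=0$ is Gould's global generation theorem. By Serre duality, Theorem \ref{introA} also decides when $\Ext^n(E_x,E_y)$ vanishes. The next theorem treats the remaining degrees.

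\begin{theorem}[= Theorems \ref{vanishing} and \ref{nonvanishing}]\label{introB}
For $0<i<n$, we have $\Ext^i(E_x,E_y)=0$ unless
\begin{equation}\label{range}
-i(n+1)<y-x<(n-1-i)(n+1).
\end{equation}
Conversely, there is a finite string of digits $u$, depending only on $n$, with the following property. If $n^qx\in\Z$ and $u$ occurs after the $q$th place in the base $n$ expansion of $y-\lfloor y\rfloor$, then $\Ext^i(E_x,E_y)\neq 0$ for every $0<i<n$ satisfying \eqref{range}.
\end{theorem}

Almost every long string of digits contains $u$. So a typical constructive exceptional bundle with $-n-1<\mu<0$ has \emph{all} of its intermediate cohomology groups nonzero, and Gould's conjecture fails for almost all bundles in this range. We also get the sharp bound $n^2-n-1-\lfloor\mu\rfloor$ for the Castelnuovo--Mumford regularity (Corollary \ref{regularity}).

On $\PP^3$ we can say exactly what replaces the conjecture. Mutating two consecutive members of a helix repeatedly in both directions produces a \emph{Kronecker sequence} $(K_j)_{j\in\Z}$, with exact sequences $0\to K_{j-1}\to K_j^{w}\to K_{j+1}\to0$, where $w=\chi(K_0,K_1)$.

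\begin{theorem}[proved in Section \ref{P3}]\label{introC}
Let $X$ be a constructive exceptional bundle on $\PP^3$. There is a unique integer-valued function $\lambda$ on constructive exceptional bundles such that:
\begin{enumerate}
\item $\lambda(F)=\hom(X,F)$ if $X$ and $F$ lie in a common constructive helix;
\item $\lambda(K_{j-1})+\lambda(K_{j+1})=w\lambda(K_j)$ for all $j$, whenever $(K_j)$ is a Kronecker sequence with $\mu(K_0)\leq\mu(X)+4k\leq\mu(K_1)$ for some $k\in\Z$.
\end{enumerate}
Each value $\lambda=\lambda(F)$ is obtained by finitely many applications of these rules. With $\chi=\chi(X,F)$ and $t=\mu(F)-\mu(X)$, we have
\[
\big(\ext^i(X,F)\big)_{i=0}^3=
\begin{cases}
(\chi,\,0,\,0,\,0) & t\geq 4,\\
(\lambda,\,\lambda-\chi,\,0,\,0) & 0\leq t<4,\\
(0,\,-\lambda,\,\chi-\lambda,\,0) & -4<t<0,\\
(0,\,0,\,\lambda,\,\lambda-\chi) & -8<t\leq -4,\\
(0,\,0,\,0,\,-\chi) & t\leq -8.
\end{cases}
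\]
\end{theorem}

The number in rule (1) is $\chi(X,F)$ if $t\geq0$ and zero otherwise, so both rules are numerical. For $n\geq4$ we do not obtain a formula for the dimensions, nor do we prove that distinct $E_x$ have distinct Chern characters.

The proofs represent bundles by arcs on a punctured sphere. The analogy between mutations and moves of vanishing paths is familiar from mirror symmetry \cite{HIV,Sei}. Ordering arcs, and simplifying them by induction on intersection numbers, are techniques from the theory of braid orderings \cite{FGRRW,SW}; see also \cite{HKM}. The link with cohomology is Lemma \ref{factor}: a map between consecutive members of a helix factors through copies of any bundle lying between them.

Section \ref{prelim} collects the facts we use about helices and arcs. Section \ref{trees} constructs a tree of helices, which yields the classification in Section \ref{classsection}. Section \ref{extsection} proves Theorem \ref{introB}. Section \ref{P3} proves Theorem \ref{introC} and ends with explicit counterexamples to the conjecture.

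\section{Preliminaries}\label{prelim}

We work over $\mathbb C$, fix $n\geq2$, and put $N=n+1$. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$.

\subsection{Helices on $\PP^n$}
A full exceptional collection $(H_0,\dots,H_n)$ of vector bundles on $\PP^n$ extends to a \emph{helix} $(H_i)_{i\in\Z}$ by the rule $H_{i+N}=H_i(N)$. The following results are due to Gorodentsev--Rudakov \cite{GR}, Bondal \cite{Bon}, Bondal--Polishchuk \cite[Theorem 2.3, Proposition 3.3]{BP}, and Positselski \cite{Pos}. They are summarized in \cite[Section 1]{Pol}.

\begin{theorem}\label{helices}
Let $(H_i)$ be a helix.
\begin{enumerate}
\item Any $N$ consecutive members form a full exceptional collection, and $\Ext^k(H_i,H_j)=0$ for $k>0$ and $i\leq j$.
\item For consecutive members $(A,B)$ there are exact sequences of vector bundles
\begin{gather*}
0\to L_AB\to A\otimes\Hom(A,B)\to B\to0,\\
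0\to A\to B\otimes\Hom(A,B)^\vee\to R_BA\to0.
\end{gather*}
The mutations $(A,B)\mapsto(L_AB,A)$ and $(A,B)\mapsto(B,R_BA)$ are mutually inverse. They define an action of the braid group on $N$ strands on full exceptional collections of vector bundles.
\item $R_{H_n}\cdots R_{H_1}H_0\simeq H_0(N)$.
\end{enumerate}
\end{theorem}

A helix is \emph{constructive} if it is obtained from $(\OO(i))_{i\in\Z}$ by mutations, and a bundle is constructive if it belongs to such a helix. Twisting and dualizing preserve these notions. From now on all helices are constructive. By (1) and Serre duality, every constructive bundle $X$ satisfies
\begin{equation}\label{selfext}
\Ext^i(X,X(kN))=0\qquad(0<i<n,\ k\in\Z).
\end{equation}

We call $(A,B)$ a \emph{pair} if $A=H_i$ and $B=H_j$ in some helix, with $0<j-i\leq n$. Mutating the intermediate members across $B$ makes $A$ and $B$ consecutive. If $(A,B)$ is a pair, then so are $(B,A(N))$ and $(B(-N),A)$.

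\subsection{Arcs on a punctured sphere}\label{arcs}
Let $\Sigma$ be a sphere with $N+1$ points removed, equipped with a complete hyperbolic metric of finite area. We denote one of the removed points by $c$, and reserve the word \emph{puncture} for the other $N$. Identify the universal cover with the upper half-plane so that $\infty$ lies over $c$. Let $\tau$ be the translation to the right that generates the stabilizer of $\infty$.

\begin{definition}
An \emph{arc} is a vertical line in the upper half-plane that projects to a simple geodesic from $c$ to a puncture. Arcs are ordered from left to right. A \emph{frame} is an increasing sequence of arcs $(\alpha_i)_{i\in\Z}$ with $\alpha_{i+N}=\tau\alpha_i$, which projects to $N$ disjoint geodesics ending at distinct punctures. We write $\iota(\alpha,\beta)$ for the finite number of transverse intersections of the projections of $\alpha$ and $\beta$.
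\end{definition}

Delete $\alpha_i$ and its translates from a frame. The complement in $\Sigma$ of the remaining geodesics is a once-punctured ideal polygon. So each gap between consecutive remaining arcs contains exactly one arc that projects into this polygon. To \emph{move} $\alpha_i$ across its right or left neighbor is to replace it, $\tau$-periodically, by the arc in the next or previous gap. After $n$ moves to the right, $\alpha_i$ has become $\tau\alpha_i$.

Removing a horoball around $c$ leaves a disc with $N$ punctures. Arcs correspond to isotopy classes of simple paths from a boundary base point to a puncture. Frames correspond to distinguished systems of paths $(\alpha_0,\dots,\alpha_n)$, and the moves above are the Hurwitz moves. We use the following classical facts \cite{Art,FM,SW}.
\begin{enumerate}
\item[(T1)] For a disc with any number of punctures, Hurwitz moves define a simply transitive action of the braid group on distinguished systems. Disjoint simple paths to distinct punctures can be completed to such a system.
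\item[(T2)] The mapping class group of the disc acts on arcs, preserving the order and commuting with $\tau$ and with moves. It is transitive on frames.
\item[(T3)] Geodesics have the least number of intersections in their isotopy classes. Two geodesic segments cannot bound an unpunctured bigon, even one with ideal vertices.
\end{enumerate}

\section{Trees associated to helices on $\PP^n$}\label{trees}

We first attach a bundle to each arc. Fix a frame $\sigma^0$.

\begin{lemma}\label{dictionary}
There is a map $\alpha\mapsto E(\alpha)$ from arcs to bundles that takes $\sigma^0$ to $(\OO(i))_{i\in\Z}$, frames to helices, and moves to mutations. It satisfies $E(\tau\alpha)=E(\alpha)(N)$, and every constructive helix comes from a frame.
\end{lemma}

\begin{proof}
By (T1) and Theorem \ref{helices}(2), there is a unique braid-equivariant map from systems $(\alpha_0,\dots,\alpha_n)$ to collections $(H_0,\dots,H_n)$ that sends $\sigma^0$ to $(\OO,\dots,\OO(n))$. We check that $H_i$ depends only on the arc $\alpha_i$. Moving $\alpha_{i-1},\dots,\alpha_0$ across $\alpha_i$ brings it to position $0$ and changes neither it nor its bundle. Two systems with the same arc in position $0$ differ by moves among positions $1,\dots,n$, by (T1) for the disc cut along that arc. These moves do not change $H_0$. Thus $E(\alpha)$ is well defined.

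Theorem \ref{helices}(3) gives $E(\tau\alpha)=E(\alpha)(N)$. The other assertions follow from equivariance, after shifting the indices of a frame if necessary.
\end{proof}

Let $\sigma=(\alpha_i)$ be a frame. Cutting $\Sigma$ along it gives an ideal $2N$-gon. Let $P$ be the lift of this polygon with vertical sides $\alpha_0$ and $\alpha_1$. Its vertices on the real line are
\[
v_0<c_0<v_1<\dots<c_{n-1}<v_n,
\]
where each $c_j$ lies over $c$, and both sides at $v_j$ lie over the projection of $\alpha_{-j}$.

Let $\gamma_j$ be the vertical line ending at $v_j$. These lines are sides or disjoint diagonals of $P$, so
\[
\alpha_0=\gamma_0<\gamma_1<\dots<\gamma_n=\alpha_1
\]
are $N$ consecutive arcs of a frame. The arc $\gamma_j$ is the result of moving $\alpha_{-j}$ across $\alpha_{-j+1},\dots,\alpha_0$.

\begin{definition}
For $0\leq j\leq n-1$, the $j$th \emph{child} $\sigma_j$ of $\sigma$ is the frame obtained by replacing $\alpha_{-j}$, $\alpha_{-j-1}$ and their translates by $\gamma_j$, $\gamma_{j+1}$ and their translates. It is indexed so that $\gamma_j$ and $\gamma_{j+1}$ are in positions $0$ and $1$.
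\end{definition}

The descendants of $\sigma$ form a tree in which each vertex has $n$ children. This tree reaches every arc between $\alpha_0$ and $\alpha_1$.

\begin{proposition}\label{exhaust}
Every arc $\beta$ with $\alpha_0\leq\beta<\alpha_1$ is in position $0$ of some descendant of $\sigma$.
\end{proposition}

\begin{proof}
We use induction on $\sum_{i=0}^n\iota(\beta,\alpha_i)$. Choose $j$ with $\gamma_j\leq\beta<\gamma_{j+1}$. If $\beta=\gamma_j$ we are done. Otherwise it is enough to prove
\begin{equation}\label{drop}
\iota(\beta,\gamma_j)+\iota(\beta,\gamma_{j+1})<\iota(\beta,\alpha_{-j})+\iota(\beta,\alpha_{-j-1}),
\end{equation}
since then the inductive hypothesis applies to $\sigma_j$.

The frame cuts the projection of $\beta$ into pieces, which lift to disjoint geodesic chords of $P$. Only the first chord has an end over $c$. It runs vertically from $\infty$ to a point $b$ on one of the two open sides between $v_j$ and $v_{j+1}$. The right side of \eqref{drop} is the total number of ends of chords on these two sides.

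The number $\iota(\beta,\gamma_j)$ counts the chords that cross $\gamma_j$, or end on it if $j=0$. Such a chord cannot cross the first one, so it has an end on $\partial P$ strictly between $v_j$ and $b$. In the same way, each chord counted by $\iota(\beta,\gamma_{j+1})$ has an end strictly between $b$ and $v_{j+1}$. These ends are distinct from each other and from $b$, which proves \eqref{drop}.
\end{proof}

\section{Classifying constructive exceptional bundles}\label{classsection}

An \emph{$n$-adic interval} is an interval $J=[p/n^q,(p+1)/n^q]$ with $p\in\Z$ and $q\geq0$. We attach a helix to each of them, starting with $(\OO(m+i))_{i\in\Z}$ for $[m,m+1]$. If $(H_i)$ is attached to $J$, set
\begin{equation}\label{recursion}
E_{(np+j)/n^{q+1}}=C_j:=R_{H_0}R_{H_{-1}}\cdots R_{H_{-j+1}}H_{-j}\qquad(0\leq j\leq n).
\end{equation}
Here $C_0=H_0$ and $C_n=H_1$. We call $(C_0,\dots,C_n)$ the \emph{block} of the helix, or of $J$. Divide $J$ into $n$ equal intervals, numbered from $0$. To the $j$th one we attach the helix in which $H_{-j},H_{-j-1}$ are periodically replaced by $C_j,C_{j+1}$, indexed so that the latter are in positions $0,1$.

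Since $\ch R_BA=\chi(A,B)\ch B-\ch A$, this recursion also computes the Chern characters.

\begin{theorem}\label{class}
The map $x\mapsto E_x$ is a bijection from $\Z[1/n]$ to the set of isomorphism classes of constructive exceptional bundles on $\PP^n$. It has the following properties.
\begin{enumerate}
\item If $x<y$, then $\Hom(E_y,E_x)=0$, the bundle $E_y$ is a quotient of a sum of copies of $E_x$, and $E_x$ embeds in a sum of copies of $E_y$.
\item $E_{x+1}=E_x(1)$. For $m\in\Z$, the numbers $\mu(E_x)-m$ and $x-m$ have the same sign.
\item For $n\leq3$, the function $x\mapsto\mu(E_x)$ is strictly increasing.
\end{enumerate}
\end{theorem}

\begin{proof}
Attach to $[m,m+1]$ the frame $\sigma^0$ with its indices shifted by $m$. If $\sigma_J$ is attached to $J$, attach its children to the $n$ subintervals of $J$. By induction on $q$ we obtain a strictly increasing family of arcs $\alpha(x)$, $x\in\Z[1/n]$, such that positions $0$ and $1$ of $\sigma_J$ hold the arcs of the two endpoints of $J$. Every arc occurs in this family, by Proposition \ref{exhaust}. Lemma \ref{dictionary} shows that $E(\alpha(x))$ is the bundle $E_x$ of \eqref{recursion}. So the map is well defined and surjective.

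Let $x<y$, and choose $q$ with $x,y\in n^{-q}\Z$. The points of $n^{-q}\Z\cap[x,y]$ give a \emph{chain}
\begin{equation}\label{chain}
E_x=G_0,\ G_1,\ \dots,\ G_s=E_y
\end{equation}
in which each $(G_k,G_{k+1})$ is a pair. The last two claims of (1) follow from Theorem \ref{helices}(2). Also $E_y$ is a quotient of a sum of copies of $G_1$, and $\Hom(G_1,G_0)=0$. Hence $\Hom(E_y,E_x)=0$. This proves (1) and injectivity.

The recursion commutes with twisting, so $E_{x+1}=E_x(1)$. If $x>m$, then $E_x(-m)$ is globally generated, simple, and different from $\OO$. It is therefore nontrivial and has positive degree. If $x<m$, the dual of a chain from $E_x$ to $\OO(m)$ shows the same for $E_x^\vee(m)$. This proves (2). Finally, exceptional bundles on $\PP^2$ and $\PP^3$ are slope-stable \cite{DLP,Dr,Zub}, so (3) follows from (1).
\end{proof}

From now on we order the constructive bundles by their labels, and say that $E_x$ lies in an interval if $x$ does. By (1), dualizing reverses the order. Members of a helix increase, so for a pair $(A,B)$ we have
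\begin{equation}\label{between}
B(-N)<L_AB<A<B<R_BA<A(N).
\end{equation}
Every $F$ belongs to pairs $(G,F)$ and $(F,G')$ with the labels of $G$ and $G'$ arbitrarily close to that of $F$.

\begin{example}
The Koszul complex gives $E_{j/n}=\bigwedge^j(T_{\PP^n}(-1))$ for $0\leq j\leq n$. For $n=2$ the recursion is that of \cite{DLP}. For $n=3$, the bundles $E_{1/9}$, $E_{2/9}$, $E_{4/9}$ have slopes $2/9$, $5/17$, $4/11$, as in \cite{Gou}. For larger denominators our labels can differ from Gould's, because we choose different helices.
\end{example}

\subsection{Global generation and factorization}

\begin{corollary}
A constructive exceptional bundle $E$ on $\PP^n$ is globally generated if and only if $\mu(E)\geq0$. It is ample if and only if $\mu(E)\geq1$.
\end{corollary}

\begin{proof}
The conditions are necessary by restriction to a line. They are sufficient by Theorem \ref{class}(1) and (2), applied to $E$ and to $E(-1)$.
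\end{proof}

\begin{lemma}\label{factor}
Let $(A,B)$ be a pair and let $A\leq Z\leq B$. Then every map $A\to B$ factors through a sum of copies of $Z$. In particular, if $T\in D^b(\PP^n)$ and $\Ext^i(T,Z)=0$, then every map $A\to B$ induces zero on $\Ext^i(T,-)$.
\end{lemma}

\begin{proof}
Put $A$ and $B$ in positions $0$ and $1$ of a helix, with block $(C_0,\dots,C_n)$. The block itself generates a helix. For $0<j<n$, Theorem \ref{helices}(1) for a mutation of that helix gives $\Ext^1(C_0,L_{C_j}C_{j+1})=0$. So composition
\[
\Hom(C_0,C_j)\otimes\Hom(C_j,C_{j+1})\to\Hom(C_0,C_{j+1})
\]
is surjective, and $\Hom(A,B)$ is spanned by composites $C_0\to C_1\to\dots\to C_n$. If $Z$ is one of the $C_j$, we are done. Otherwise $C_j<Z<C_{j+1}$ for some $j$, and it is enough to prove the claim for the pair $(C_j,C_{j+1})$. We repeat the argument with the $j$th child. The process stops by Proposition \ref{exhaust}.
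\end{proof}

\section{Vanishing and nonvanishing on $\PP^n$}\label{extsection}

\begin{theorem}\label{vanishing}
Let $0<i<n$. Then $\Ext^i(E_x,E_y)=0$ if $y-x\geq(n-1-i)N$ or $y-x\leq-iN$.
\end{theorem}

\begin{proof}
We show by descending induction on $i$, for $1\leq i\leq n$, that $\Ext^i(E_x,E_y)=0$ when
\[
y>z_i:=x+(n-1-i)N.
\]
For $i=n$ this follows from Serre duality and Theorem \ref{class}(1). Let $i<n$, and take a chain $G_0,\dots,G_s$ from $E_{z_i}$ to $E_y$ as in \eqref{chain}. We have $\Ext^i(E_x,G_0)=0$ by \eqref{selfext}, which also settles the case $y=z_i$. Consider the exact sequence
\[
\Ext^i(E_x,G_k)\otimes\Hom(G_k,G_{k+1})\to\Ext^i(E_x,G_{k+1})\to\Ext^{i+1}(E_x,L_{G_k}G_{k+1}).
\]
By \eqref{between}, the label of $L_{G_k}G_{k+1}$ exceeds $z_i-N=z_{i+1}$, so the last group is zero. The vanishing therefore passes along the chain to $E_y$.

The second range follows from the first, because $\Ext^i(E_x,E_y)$ is dual to $\Ext^{n-i}(E_y,E_{x-N})$.
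\end{proof}

For the converse, we produce nonzero classes inside an arbitrary $n$-adic interval. If $u$ is a string of digits, let $J\cdot u$ be the subinterval of $J$ reached by successively taking the children named by $u$.

\begin{proposition}\label{word}
Let $0<i<n$ and $-i\leq k\leq n-2-i$. There is a string $u_{i,k}$, not consisting only of zeros, with the following property. For every $x\in\Z[1/n]$ and every $n$-adic interval $J\subseteq[x+kN,x+(k+1)N]$, we have $\Ext^i(E_x,E_y)\neq0$ for all labels $y\in J\cdot u_{i,k}$.
\end{proposition}

\begin{proof}
Put $X=E_x$ and $d=i+k+1$, so that $1\leq d\leq n-1$. For $l\in\Z$, let $J_l=J+(l-k)N$. This interval lies between $X(lN)$ and $X((l+1)N)$.

\emph{Step 1. Some $F$ in the interior of $J_{-1}$ has $\Ext^d(X,F)\neq0$.}
Let $(C_0,\dots,C_n)$ be the block of $J_{-1}$, and put $B=C_0(N)$. In the helix generated by the block, mutate $C_n$ to the right across $B$. Then $C_1,\dots,C_{n-1},B$ are consecutive, and we set
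\[
F=L_{C_{n-d}}\cdots L_{C_{n-1}}B.
\]
We have $F<C_{n-d}<C_n$. We also have $F>C_0$, since $n-d$ further left mutations turn $F$ into $B(-N)=C_0$.

The $d$ mutation sequences define a class $e\in\Ext^d(B,F)$. Since $\RHom(C_n,C_j)=0$ for $j<n$, composition with $e$ is an isomorphism $\Hom(C_n,B)\to\Ext^d(C_n,F)$ of nonzero spaces. Now $(C_n,B)$ is a pair and $C_n\leq X\leq B$. By Lemma \ref{factor}, every map $C_n\to B$ factors through copies of $X$. Hence $\Ext^d(X,F)\neq0$.

\emph{Step 2. Some $F$ in the interior of $J$ has $\Ext^i(X,F)\neq0$.}
Suppose that $F$ is interior to $J_l$ and $\Ext^j(X,F)\neq0$, with $0<j<n$.

Choose a pair $(G,F(N))$ with $G$ interior to $J_{l+1}$. Then $(F,G)$ is a pair, and $X((l+1)N)$ lies between its members. By \eqref{selfext} and Lemma \ref{factor}, all maps $F\to G$ induce zero on $\Ext^j(X,-)$. So $\Ext^{j-1}(X,R_GF)\neq0$, and $R_GF$ is interior to $J_{l+1}$ by \eqref{between}.

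Similarly, choose a pair $(F(-N),G')$ with $G'$ interior to $J_{l-1}$. Then $(G',F)$ is a pair with $X(lN)$ between its members. So $\Ext^{j+1}(X,L_{G'}F)\neq0$, and $L_{G'}F$ is interior to $J_{l-1}$.

Repeating one of these two operations takes us from $(l,j)=(-1,d)$ to $(k,i)$. All the intermediate degrees lie between $d$ and $i$, hence strictly between $0$ and $n$.

\emph{Step 3. The group stays nonzero on an interval.}
Take $F$ from Step 2, and a pair $(G',F)$ with $G'$ interior to $J_{k-1}$. Put $F'=R_FG'$. As before, maps $G'\to F$ induce zero on $\Ext^i(X,-)$. The sequence $0\to G'\to F^w\to F'\to0$ then shows that some map $F\to F'$ is nonzero on $\Ext^i(X,-)$. By Lemma \ref{factor}, $\Ext^i(X,Z)\neq0$ whenever $F\leq Z\leq F'$. Choose $u_{i,k}$ so that $J\cdot u_{i,k}$ lies between $F$ and $F'$. This string has a nonzero digit, because $F$ is interior to $J$.

It remains to see that one string works for all $x$ and $J$. The arcs of $F$ and $F'$ were constructed from $i$, $k$, and the frame $\sigma_J$ using only moves, $\tau$, and the order. None of the choices involved $x$. Make these choices for one interval. For any other interval, transport them by a mapping class that takes the one frame to the other. By (T2) the transported choices are valid, and descendants are carried to descendants with the same digits.
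\end{proof}

\begin{theorem}\label{nonvanishing}
Let $u$ be the concatenation of the strings $u_{i,k}$. Suppose that $n^qx\in\Z$ and that $u$ occurs after the $q$th place in the terminating base $n$ expansion of $y-\lfloor y\rfloor$. Then $\Ext^i(E_x,E_y)\neq0$ for every $0<i<n$ satisfying \eqref{range}.
\end{theorem}

\begin{proof}
Since $u$ has a nonzero digit, $y-x$ is not an integer. Choose $k$ with $kN<y-x<(k+1)N$. Then \eqref{range} says that $-i\leq k\leq n-2-i$. By hypothesis $y\in J\cdot u_{i,k}$ for an $n$-adic interval $J$ of length at most $n^{-q}$. The interior of $J$ misses $x+N\Z$, so $J\subseteq[x+kN,x+(k+1)N]$. Now apply Proposition \ref{word}.
\end{proof}

\begin{corollary}\label{regularity}
Let $E$ be a constructive exceptional bundle on $\PP^n$. For $0<i<n$ we have $H^i(E)=0$ unless $-iN<\mu(E)<(n-1-i)N$. Moreover,
\[
\operatorname{reg}E\leq n^2-n-1-\lfloor\mu(E)\rfloor.
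\]
Among the bundles $E_{p/n^q}$ with $0\leq p<n^q$, all but a proportion exponentially small in $q$ attain this bound, and have $H^i(E(m))\neq0$ for all $i$ and $m$ allowed by the first assertion.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{vanishing} and \ref{class}(2). For the second, assume $0\leq\mu(E)<1$ and put $r=n^2-n-1=(n-2)N+1$. Then $r-i\geq(n-1-i)N$ for $0<i<n$, and $r-n>-N$. So $H^i(E(r-i))=0$ for all $i>0$.

If $u$ has length $\ell$, the proportion of strings of length $q$ that avoid it is at most $(1-n^{-\ell})^{\lfloor q/\ell\rfloor}$. For all other strings, Theorem \ref{nonvanishing} with $x=0$ applies to every twist of $E$. In particular $H^1(E(r-2))\neq0$, so $E$ is not $(r-1)$-regular.
\end{proof}

\section{Computing Ext groups on $\PP^3$}\label{P3}

In this section $n=3$. We fix a constructive bundle $X$, put $Y_k=X(4k)$, and let $W_k$ be the set of constructive bundles $F$ with $Y_k\leq F\leq Y_{k+1}$. We call $F$ \emph{basic} if it lies in a helix with $X$. The basic members of $W_k$ are $Y_k$, $Y_{k+1}$, and the bundles $F$ for which $(Y_k,F)$ is a pair.

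\subsection{Kronecker sequences}
A pair $(K_0,K_1)$ generates a Kronecker sequence by the rules $K_{j+1}=R_{K_j}K_{j-1}$ and $K_{j-1}=L_{K_j}K_{j+1}$. The number $w=\hom(K_j,K_{j+1})$ does not depend on $j$. If $K_0,K_1$ are in positions $0,1$ of a helix $(H_i)$, then all $K_j$ lie between $H_{-1}$ and $H_2$. So any two of their labels differ by less than $4$.

We say that the sequence \emph{straddles} $Y$ if $K_0\leq Y\leq K_1$. If it straddles $Y_k$, then
\begin{equation}\label{sides}
Y_{k-1}<K_j\leq Y_k\quad(j\leq0),\qquad Y_k\leq K_j<Y_{k+1}\quad(j\geq1).
\end{equation}
A sequence of numbers $(f_j)$ is \emph{additive} if $f_{j-1}+f_{j+1}=wf_j$ for all $j$.

\begin{lemma}\label{split}
Suppose that $(K_j)$ straddles $Y$, and that $T\in D^b(\PP^3)$ has $\Ext^1(T,Y)=\Ext^2(T,Y)=0$. Then the following sequence is additive:
\[
f_j=\ext^1(T,K_j)\quad(j\geq1),\qquad f_j=-\ext^2(T,K_j)\quad(j\leq0).
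\]
\end{lemma}

\begin{proof}
The category $\langle K_0,K_1\rangle$ is the derived category of the Kronecker quiver with $w$ arrows, and $K_0,K_1$ are the indecomposable projectives \cite{Bon}. The path algebra is hereditary, so the indecomposable object $K_j$ is a shift of the cone of a map $K_0^a\to K_1^b$. Since $K_j$ is a sheaf, Theorem \ref{class}(1) leaves only the possibilities
\[
0\to K_0^a\to K_1^b\to K_j\to0\quad(j\geq1),\qquad 0\to K_j\to K_0^a\to K_1^b\to0\quad(j\leq0).
\]
By Lemma \ref{factor}, the map $K_0^a\to K_1^b$ induces zero on $\Ext^1(T,-)$ and $\Ext^2(T,-)$. So $f_j=bf_1-af_0$ in the first case, and $f_j=af_0-bf_1$ in the second. Thus $f_j$ is a linear function of the class $[K_j]\in\Z[K_0]\oplus\Z[K_1]$.
\end{proof}

The next lemma shows that the rules of Theorem \ref{introC} reach every bundle. It depends on there being exactly four punctures. We write $\iota(F)$ for the intersection number of the arcs of $X$ and $F$.

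\begin{lemma}\label{reduce}
If $F$ is not basic, then $F=K_j$ for some $j\notin\{0,1\}$ and some Kronecker sequence that straddles one of the $Y_k$. For any such sequence, either $K_0$ and $K_1$ are basic, or $\iota(K_0)+\iota(K_1)<\iota(F)$.
\end{lemma}

\begin{proof}
We work on $\Sigma$. Let $\xi$ and $\beta$ be the projections of the arcs of $X$ and $F$. By a \emph{monogon} we mean a region $M$ that contains exactly two punctures and is bounded by a simple geodesic from $c$ to $c$. By (T1) for two punctures, the simple geodesics in $M$ from $c$ to a puncture are the projected arcs of a Kronecker sequence, and two disjoint ones with different ends are consecutive. Every Kronecker sequence arises in this way. If it straddles some $Y_k$, then $\xi$ starts in $M$.

We first find a monogon that contains $\beta$ and in which $\xi$ starts. Since $F$ is not basic, the distinct geodesics $\xi$ and $\beta$ either cross or end at the same puncture. Let $\xi'$ be the part of $\xi$ from $c$ to its first crossing with $\beta$, or all of $\xi$ if there is no crossing. Cutting along $\beta\cup\xi'$ leaves two regions with convex boundary, each with one corner at $c$. They are a bigon and a triangle if there is a crossing, and two bigons otherwise.

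Each region contains a puncture. For a bigon this is (T3). The sides of the triangle are $\xi'$, a final part of one bank of $\beta$, and the whole opposite bank. After its first crossing, $\xi$ enters the triangle through the whole bank. If the triangle were unpunctured, $\xi$ could only leave through the other bank, since it cannot meet $\xi'$. It would then re-enter through the whole bank, and so on forever, which is impossible.

One of the regions therefore contains exactly two of the three punctures other than the end of $\beta$. By convexity it contains a geodesic loop from $c$ around these two. The other side of the loop is a monogon containing $\beta\cup\xi'$.

Now let $M$ be any monogon that contains $\beta$ and in which $\xi$ starts. If $\xi\subset M$, then some $Y_k$ belongs to the Kronecker sequence of $F$ in $M$. A consecutive pair straddling it contains it, so both members are basic and differ from $F$.

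Otherwise the first component $\xi_0$ of $\xi\cap M$ ends on $\partial M$. It cuts $M$ into two bigons, each with one puncture by (T3). These contain the arcs of consecutive members $K_0,K_1$ that straddle some $Y_k$. The other components of $\xi\cap M$ are chords with both ends on $\partial M$, say $m$ of them, and possibly a last piece ending at a puncture. By (T3) each chord cuts off the puncture of its bigon. So the chords in each bigon are nested, and a last piece lies inside all the chords of its bigon. Hence $\iota(K_0)+\iota(K_1)\leq m$, again by (T3).

An arc in $M$ that misses $\xi_0$, or misses one of the chords, lies in a once-punctured disc together with the arc of $K_0$ or $K_1$, and so equals that arc. Every other $K_j$ therefore has $\iota(K_j)\geq m+1$. For the monogon constructed above, $\beta$ meets $\xi_0$, so $F\neq K_0,K_1$.
\end{proof}

\subsection{An additive function}
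Lemma \ref{split} with $T=X$ relates $\ext^1(X,-)$ on $W_0$ to $\ext^2(X,-)$ on $W_{-1}$. The reduction in Lemma \ref{reduce} may leave these two sets, so we must continue this function to every $W_k$ with $k\geq0$. For this we replace $X$ by the objects
\[
X_0=X,\qquad X_k=\operatorname{Cone}\big(X_{k-1}\to V_k^\vee\otimes Y_k\big),\qquad V_k=\Hom(X_{k-1},Y_k),
\]
where the map is coevaluation. Put $\rho_0=1$ and $\rho_k=\dim V_k$ for $k\geq1$.

\begin{lemma}\label{Xk}
The objects $X_k$ have the following properties.
\begin{enumerate}
\item $\RHom(X_k,Y_k)=0$ for $k\geq1$.
\item For $k\geq0$ and basic $G\in W_k$, the complex $\RHom(X_k,G)$ is concentrated in degree $0$.
\item For $k\geq0$ and $A\in W_k$,
\[
\ext^2(X_{k+1},A)=\ext^1(X_k,A)+\rho_{k+1}\ext^2(Y_{k+1},A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $k$. Statement (1) follows from (2) for $k-1$ and $G=Y_k$. The object $X_k$ has no cohomology sheaves in positive degrees, so it has no negative Ext groups into a sheaf.

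Statement (2) is clear for $G=Y_k$. Suppose that $(Y_k,G)$ is a pair. For $k=0$ we use Theorem \ref{helices}(1). For $k\geq1$, the bundle $L=L_{Y_k}G$ is a basic member of $W_{k-1}$ with $\RHom(Y_k,L)=0$. Together with (1), this gives
\[
\RHom(X_k,G)\simeq\RHom(X_k,L)[1]\simeq\RHom(X_{k-1},L),
\]
which is concentrated in degree $0$ by induction.

Keep such a pair $(Y_k,G)$. Since $(G,Y_{k+1})$ is a pair, there is a helix with consecutive members $Y_k,G_1,G_2,G,Y_{k+1}$. We have just shown that $\Ext^{>0}(X_k,-)$ vanishes on the first four. It then vanishes on the successive cokernels
\[
R_{G_1}Y_k,\qquad Q=R_{G_2}R_{G_1}Y_k,\qquad R_GQ=Y_{k+1}.
\]
This completes (2). Since $\Ext^1(X_k,Q)=0$, it also shows that every map $X_k\to Y_{k+1}$ factors through copies of $G$.

For (3), by the triangle defining $X_{k+1}$ it is enough to show that composition
\[
V_{k+1}\otimes\Ext^i(Y_{k+1},A)\to\Ext^i(X_k,A)
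\]
is zero for $i=1,2$. If $A=Y_k$, the source vanishes by \eqref{selfext}. Otherwise choose $G$ above with $G\leq A$. By Lemma \ref{factor} for the pair $(G,Y_{k+1})$, every map $X_k\to Y_{k+1}$ factors through copies of $A$. The composition is then zero because $\Ext^i(A,A)=0$.
\end{proof}

\begin{proposition}\label{nu}
There is an integer-valued function $\nu_X$ on the constructive bundles $F\geq Y_{-1}$ such that:
\begin{enumerate}
\item $\nu_X(F)=\ext^2(X,F)$ on $W_{-1}$, and $\nu_X(F)=-\ext^1(X,F)$ on $W_0$;
\item $\nu_X$ vanishes on basic bundles;
\item $\nu_X$ is additive along every Kronecker sequence that straddles some $Y_k$ with $k\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\varphi_{-1}=\ext^2(X,-)$ on $W_{-1}$. For $k\geq0$, define $\varphi_k$ on $W_k$ recursively by
\begin{equation}\label{phi1}
\ext^1(X_k,F)=\sum_{l=0}^k\rho_l\,\varphi_{k-l}(F(-4l))\qquad(F\in W_k).
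\end{equation}
Lemma \ref{Xk}(3) and the definition of $\varphi_{-1}$ then give, for $k\geq 0$,
\begin{equation}\label{phi2}
\ext^2(X_k,A)=\sum_{l=0}^k\rho_l\,\varphi_{k-1-l}(A(-4l))\qquad(A\in W_{k-1}).
\end{equation}
The function $\varphi_{-1}$ vanishes on basic bundles, by semiorthogonality and \eqref{selfext}. So do the other $\varphi_k$, by Lemma \ref{Xk}(2) and induction. In particular they all vanish at the endpoints of their domains. Setting $\nu_X=(-1)^{k+1}\varphi_k$ on $W_k$ thus gives a well-defined function that satisfies (1) and (2).

Suppose that $(K_j)$ straddles $Y_k$, with $k\geq0$. Lemma \ref{split} applies with $T=X_k$. By \eqref{sides}, \eqref{phi1} and \eqref{phi2}, the additive sequence it provides is
\[
f_j=\sum_{l=0}^k(-1)^{k-l+1}\rho_l\,\nu_X(K_j(-4l)).
\]
The sequence $(K_j(-4l))$ straddles $Y_{k-l}$. By induction on $k$, the terms with $l\geq1$ are additive in $j$. Hence so is the term with $l=0$, which proves (3).
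\end{proof}

\begin{proof}[Proof of Theorem \ref{introC}]
By Theorem \ref{class}(3), the order on bundles is the order of their slopes. An additive sequence is determined by two consecutive terms. So Lemma \ref{reduce} and induction on $\iota(F)$ show that the two rules determine $\lambda(F)$ in finitely many steps.

For existence, put $X'=X^\vee(4)$. Serre duality gives $\ext^i(X',F^\vee)=\ext^{3-i}(X,F)$. Define
\[
\lambda(F)=
\begin{cases}
\chi(X,F)-\nu_X(F) & \text{if }F>Y_{-1},\\
-\nu_{X'}(F^\vee) & \text{if }F<Y_0.
\end{cases}
\]
If $Y_{-1}<F<Y_0$, then $\hom(X,F)=\ext^3(X,F)=0$, and both expressions equal $-\ext^1(X,F)$. So $\lambda$ is well defined.

For basic $F$ we get $\lambda(F)=\chi(X,F)$ if $F\geq X$, and $\lambda(F)=0$ otherwise. This is rule (1). A sequence straddling $Y_k$ with $k\geq0$ lies in the range of the first expression, by \eqref{sides}. If $k\leq-1$, it lies in the range of the second, and its dual straddles $X'(4(-k-1))$. In both cases rule (2) follows from Proposition \ref{nu}(3).

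Finally, Theorems \ref{class} and \ref{vanishing} show that in the five ranges of $t$, the group $\Ext^i(X,F)$ can be nonzero only for $i$ in $\{0\}$, $\{0,1\}$, $\{1,2\}$, $\{2,3\}$, $\{3\}$, respectively. In the three middle ranges, Proposition \ref{nu}(1) shows that $\lambda(F)$ equals $\hom(X,F)$, $-\ext^1(X,F)$, and $\ext^2(X,F)$, respectively. The Euler characteristic gives the remaining dimension.
\end{proof}

\subsection{Explicit computations}
Take $X=\OO$. By Theorem \ref{introC}, a constructive bundle $F$ on $\PP^3$ has two nonzero cohomology groups exactly when $-8<\mu(F)<4$ and $\lambda(F)\notin\{0,\chi(F)\}$.

For an example, start from $\Omega^2=T_{\PP^3}(-4)=R_{\OO(-3)}\OO(-4)$. The pair $(\OO(-4),\OO(-3))$ straddles $\OO(-4)$, so $\lambda(\Omega^2)=0$. The bundles
\[
\OO(-3),\ \Omega^2,\ \OO(-2),\ \OO(-1),\ \OO(1)
\]
are consecutive in a helix. So $(K_0,K_1)=(\Omega^2,\OO(1))$ is a pair. It straddles $\OO$, and it has $w=h^0(\Omega^1(5))=84$. Theorem \ref{introC} gives the following values.

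\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
bundle & rank & $c_1$ & $\lambda$ & $\chi$ & $(h^0,h^1,h^2,h^3)$\\ \hline
$K_{-1}$ & $251$ & $-673$ & $-4$ & $80$ & $(0,4,84,0)$\\ \hline
$K_0=\Omega^2$ & $3$ & $-8$ & $0$ & $1$ & $(0,0,1,0)$\\ \hline
$K_1=\OO(1)$ & $1$ & $1$ & $4$ & $4$ & $(4,0,0,0)$\\ \hline
$K_2$ & $81$ & $92$ & $336$ & $335$ & $(336,1,0,0)$\\ \hline
\end{tabular}
\end{center}

\medskip
The first and last rows can be checked directly from Bott's formula and the sequences
\[
0\to K_{-1}\to(\Omega^2)^{84}\to\OO(1)\to0,\qquad 0\to\Omega^2\to\OO(1)^{84}\to K_2\to0.
\]
Both bundles contradict the weak Brill--Noether conjecture of \cite{Gou}. The bundle $K_2$ has slope $92/81$, so the conjecture fails even for ample bundles.

\end{document}
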